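# A short proof of the Druet–Robert–Wei theorem on the Lin–Ni problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Druet, Robert and Wei proved that, for $n=3$ and $n\ge7$, bounded-energy solutions of the critical Neumann problem can blow up as the parameter tends to zero only at boundary points of nonpositive mean curvature. We give a short proof that uses no bubble decomposition, no bubble-by-bubble pointwise estimate and no Neumann Green function. For $n\ge 7$ it also shows that the mean curvature vanishes at every blow-up point.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a smooth bounded domain. Let $\nu$ be its outer normal, $\mathrm{II}=D\nu$ the second fundamental form, and $H=\operatorname{tr}\mathrm{II}$ the mean curvature, which is positive for a ball. Put $a=\frac{n-2}{2}$ and $p=\frac{n+2}{n-2}$, and fix $\Lambda>0$. For $0<\varepsilon\le1$ we consider positive solutions $u\in C^2(\overline\Omega)$ of
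$$-\Delta u+\varepsilon u=u^p\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega,\qquad \int_\Omega u^{p+1}\le\Lambda. \tag{1}$$
The normalization in [DRW] differs from this one by a constant multiple of $u$. The *singular set* $\mathcal S$ of a sequence $(u_\alpha)$ consists of the points of $\overline\Omega$ having no neighbourhood on which the sequence is uniformly bounded.

**Theorem 1.** *Let $n=3$ or $n\ge7$, and let $u_\alpha$ solve (1) with $\varepsilon=\varepsilon_\alpha\to0$. Then $\mathcal S\subset\partial\Omega$, and*
$$H\le0\ \text{ on }\mathcal S\ \text{ if }n=3,\qquad H=0\ \text{ on }\mathcal S\ \text{ if }n\ge7.$$
*Every subsequence has a further subsequence with at most $N(\Omega,\Lambda)$ singular points.*

Finiteness is understood after extraction, as in [DRW], where the subsequence is chosen in Proposition 2. (In a radial domain, rotating the terms of a sequence would turn one singular boundary point into a sphere of them.)

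**Theorem 2.** *Suppose that $n=3$ and $H>0$, or that $n\ge7$ and $H$ vanishes nowhere. Then for $\varepsilon<\varepsilon_0(\Omega,\Lambda)$ the only positive solution of (1) is the constant $\varepsilon^{(n-2)/4}$.*

### Previous results

Lin and Ni [LN] asked whether all solutions are constant for small $\varepsilon$.

- For radial solutions in a ball this holds exactly when $n=3$ or $n\ge7$ (Adimurthi–Yadava [AY]).
- It holds in convex domains of $\mathbb R^3$ (Zhu [Z], Wei–Xu [WX]).
- It fails for $n=4,5,6$ (Rey–Wei [RW], Wei–Xu–Yang [WXY]).
- Without an energy bound it fails in some nonconvex domains for $n\ge3$, and in balls for $n\ge4$ (Wang–Wei–Yan [WWY]).
- Druet, Robert and Wei [DRW] proved Theorem 1 with the conclusion $H\le0$, and Theorem 2 under the hypothesis $H>0$.

I know of no other proof of the last result. The proof in [DRW] extracts all the bubbles and obtains sharp pointwise asymptotics by induction over them, using the Green function and projected bubbles. It then analyses each bubble within its own radius of influence. Other routes to such pointwise estimates have since been found for related equations [P, CP].

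### What is new

We avoid these estimates by means of two arguments.

1. We define a single concentration scale directly from the mass $\int u^p$. One truncation then gives all the decay we need (Lemma 4).
2. We use the Pohozaev identity with a vector field that is tangent to $\partial\Omega$ and infinitesimally conformal at every concentration point (Lemma 9). Smaller bubbles then contribute negligibly, however they cluster or pile up, so we never describe them.

The conclusion $H=0$ for $n\ge7$ also appears to be new. It extends Theorem 2 to spherical shells, for example.

Several ideas are borrowed. Looking only at the least concentrated scale is an idea of Devillanova and Solimini [DS]. The truncation is Stampacchia's [St]. The point selection and the use of conformal vector fields follow Schoen's approach to the Yamabe equation; see [S] for the latter. The radius $r$, the mirror-image argument of Lemma 6, and the final boundary integrals have counterparts in [DRW]. No result of [DRW] is used.

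### Standard facts

We write $\Gamma$ for the fundamental solution of $-\Delta$ in $\mathbb R^n$. Besides the Sobolev and Poincaré inequalities, we use four facts.

**(F1)** Let $x\in\overline\Omega$ and $0<t\le\operatorname{diam}\Omega$. Suppose $w>0$ satisfies $|\Delta w|\le Mt^{-2}w$ in $\Omega\cap B_t(x)$ and $\partial_\nu w=0$ on $\partial\Omega\cap B_t(x)$. Then, for some $C=C(\Omega,M)\ge4$, on $\Omega\cap B_{t/C}(x)$ we have
$$w\ge w(x)/C,\qquad w+t|\nabla w|+t^{3/2}[\nabla w]_{C^{1/2}}\le Cw(x).$$

**(F2)** If $w>0$ and $-\Delta w+w\ge0$ in $\Omega$, and $\partial_\nu w=0$ on $\partial\Omega$, then $\int_\Omega w\le C\min_{\overline\Omega}w$.

These are the Harnack inequality, the $W^{2,q}$ estimate, and the weak Harnack inequality along a finite chain of balls [GT, Theorems 8.20, 9.11, 8.18]. They apply at the boundary after even reflection along the normals, which produces a Lipschitz metric.

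**(F3)** A nonnegative harmonic function outside a finite subset of $\mathbb R^n$ has the form $K+\sum_\theta\lambda_\theta\Gamma(\cdot-\theta)$ with $K,\lambda_\theta\ge0$. This follows from the theorems of Bôcher and Liouville.

**(F4)** Let $v\ge0$ solve $-\Delta v=v^p$ outside a finite subset of $\mathbb R^n$, with $v\in L^{p+1}$ and $\nabla v\in L^2$. Since points have zero capacity, $v$ is a weak solution in $\mathbb R^n$, and hence smooth [BK]. By [CGS], either $v=0$ or $v$ is a *bubble*:
$$v(\xi)=\left(\frac{\sqrt{n(n-2)}\,\beta}{\beta^2+|\xi-b|^2}\right)^{a},\qquad \beta>0,\ b\in\mathbb R^n.$$

**Conventions.** We usually omit $\alpha$, take it large, and pass to subsequences freely. Positive constants $c,C$ are independent of $\alpha$, and $s\ll t$ means $s/t\to0$. We fix a smooth radial cutoff $\eta$, equal to $1$ on $B_1(0)$ and supported in $B_2(0)$.

## 2. The Pohozaev identity

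For a $C^2$ function $w$ and a $C^{1,1}$ vector field $X$, set
$$S_X=\tfrac12(DX+DX^T)-\tfrac1n(\operatorname{div}X)I,\qquad w_X=X\cdot\nabla w+\tfrac an\,w\operatorname{div}X,$$
$$q(w,X)=S_X(\nabla w,\nabla w)+\tfrac an\,w\,\nabla w\cdot\nabla\operatorname{div}X.$$
Since $\frac an+\frac1n=\frac12$, the product rule gives
$$\operatorname{div}\big(w_X\nabla w-\tfrac12|\nabla w|^2X\big)=q(w,X)+w_X\Delta w. \tag{2}$$
It also gives $w^pw_X=\operatorname{div}(\frac{w^{p+1}}{p+1}X)$ and $ww_X=\operatorname{div}(\frac{w^2}{2}X)-\frac1nw^2\operatorname{div}X$. So if $-\Delta w+\varepsilon w=w^p$ with $\varepsilon\ge0$, then
$$\operatorname{div}\big(w_X\nabla w-e(w)X\big)=q(w,X)-\tfrac\varepsilon n w^2\operatorname{div}X, \tag{3}$$
where $e(w)=\frac12|\nabla w|^2+\frac\varepsilon2w^2-\frac{w^{p+1}}{p+1}$. In particular, if $u$ solves (1) and $X$ is tangent to $\partial\Omega$, then
$$\int_\Omega q(u,X)=\frac\varepsilon n\int_\Omega u^2\operatorname{div}X. \tag{4}$$

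## 3. Two upper bounds

Let $k=\min_{\overline\Omega}u$, which is positive by (F2). Integrating the equation and using (F2), we get
$$k^{p-1}\int_\Omega u\le\int_\Omega u^p=\varepsilon\int_\Omega u\le C\varepsilon k,\qquad\text{so}\qquad k\le\varepsilon^{a/2}\to0. \tag{5}$$

**Lemma 3.** *There is a set $Z=Z_\alpha\subset\overline\Omega$ of at most $N(\Omega,\Lambda)$ points such that, with $d=\operatorname{dist}(\cdot,Z)$, for all $x\in\overline\Omega\setminus Z$,*
$$u(x)\le Cd(x)^{-a},\qquad|\nabla u(x)|\le \frac{Cu(x)}{d(x)},\qquad u\ge \frac{u(x)}C\ \text{ on }\Omega\cap B_{d(x)/C}(x). \tag{6}$$

*Proof.* Put $\ell=u^{-1/a}$ and start with any one-point set $Z$. As long as $\max d/\ell>2$, add to $Z$ a point $z$ where this maximum is attained.

Before $z$ is added, we have $d\ge d(z)/2$ on $B_{\ell(z)}(z)$. By maximality, $\ell\ge\ell(z)/2$ there. Since $u^{p-1}=\ell^{-2}$ and $u^{p+1}=\ell^{-n}$, (F1) gives
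$$\int_{\Omega\cap B_{\ell(z)/2}(z)}u^{p+1}\ge c.$$
After $z$ is added, $d/\ell\le2$ on $B_{\ell(z)}(z)$. So every later point $z'$ satisfies $|z'-z|\ge\ell(z)$, as well as $|z'-z|>2\ell(z')$. The balls $B_{\ell(z)/2}(z)$ are therefore disjoint, and the process stops within $\Lambda/c$ steps. This proves the first bound. The other two follow from (F1) with $t=d(x)/2$. ∎

Along a subsequence, $Z$ has constant cardinality and its points converge. By (6), every singular point of this subsequence is one of the limits. This proves the finiteness assertion of Theorem 1.

**Localization.** Fix a singular point $x_0$ of the original sequence. First pass to a subsequence for which $u_\alpha(x_\alpha)\to\infty$ for some $x_\alpha\to x_0$, and then to one for which the points of $Z$ converge. At least one of them tends to $x_0$. Fix a small ball $B=B_\rho(x_0)$ such that no other limit point lies in $B_{3\rho}(x_0)$.

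If $x_0\in\Omega$, we require $\overline B\subset\Omega$ and put $x_1=x_0$. If $x_0\in\partial\Omega$, we put $\nu_0=\nu(x_0)$ and $x_1=x_0+\nu_0$. In that case we require that the nearest-point projection $\pi$ onto $\partial\Omega$ be smooth on $\overline B$, and that $(x_1-x)\cdot\nu(x)>0$ on $\partial\Omega\cap B$.

Discard the points of $Z$ that do not tend to $x_0$. If $x_0\in\partial\Omega$, add the projections of the remaining points, so that $\pi(Z)\subset Z$. These changes do not increase $d$ on $\overline B$, so (6) still holds there.

Define
$$E=\{x\in\Omega\cap B:\ u^p>k\},\qquad m=\int_Eu^p,\qquad \mu=m^{1/a},\qquad r=(m/k)^{1/(n-2)}.$$
The open set $E$ is nonempty, so $0<m\le C\varepsilon k$ by (5). Hence
$$mk=\mu^ak=(\mu/r)^{n-2},\qquad \mu\ll r\ll1. \tag{7}$$

**Lemma 4.** *We have*
$$u\le C(k+md^{2-n})\quad\text{in }\Omega\cap B, \tag{8}$$
*and there is a point $y\in Z$ such that*
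$$\int_{\Omega\cap B_{C\mu}(y)}u^p\ge cm. \tag{9}$$

*Proof.* On $\overline\Omega\cap\overline B\setminus B_{\rho/2}(x_0)$ we have $d\ge c$, so (6) and (F2) give $u\le C\int_\Omega u\le Ck$. For a large constant $C_1$, the function $w=u-k(C_1-|x-x_1|^2)$ therefore satisfies
$$-\Delta w\le u^p-k\le u^p1_E\ \text{ in }\Omega\cap B,\qquad\partial_\nu w\le0\ \text{ on }\partial\Omega\cap B,\qquad w<0\ \text{ on }\overline\Omega\cap\partial B.$$
For $\tau>0$, test this with $\phi=\min(w_+,\tau)$, extended by zero to $\Omega\setminus B$. By the Sobolev inequality,
$$\tau^2\,|\{\phi=\tau\}|^{\frac{n-2}n}\le C\int_\Omega|\nabla\phi|^2\le C\tau m.$$
Let $x\in\Omega\cap B_{\rho/2}(x_0)$. By (6), $w\ge\tau:=u(x)/C-C_1k$ on a subset of $\Omega\cap B$ of measure at least $c\,d(x)^n$. So either $\tau\le0$ or $\tau\, d(x)^{n-2}\le Cm$. This proves (8).

On $E$ we have $u>k^{1/p}\gg k$, so (8) gives $u\le Cmd^{2-n}$ there. Since $m^{p-1}=\mu^2$,
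$$\int_{E\cap\{d\ge L\mu\}}u^p\le Cm^p\int_{\{d\ge L\mu\}}d^{-n-2}\le CL^{-2}m.$$
For a large fixed $L$, the balls $B_{L\mu}(z)$, $z\in Z$, thus carry at least half of $m$. One of them satisfies (9). ∎

## 4. Rescaled limits

A *frame* is a pair of sequences $(z,t)$, with $z\in Z$ and $\mu\le t=O(r)$, such that either $\operatorname{dist}(z,\partial\Omega)\gg t$ or $z\in\partial\Omega$. The domains $(\Omega-z)/t$ converge to a limit $\Omega_\infty$. In the first case $\Omega_\infty=\mathbb R^n$. In the second, which we call a *boundary frame*, $\Omega_\infty$ is the half-space $\{\xi\cdot\nu_0<0\}$, with boundary $\Pi=\nu_0^\perp$.

Along a subsequence, each point of $(Z-z)/t$ converges or tends to infinity. Let $\Theta$ be the set of finite limits. The functions
$$v_\alpha(\xi)=m^{-1}t^{n-2}u(z+t\xi)$$
satisfy the Neumann condition and, by (8),
$$-\Delta v_\alpha+\varepsilon t^2v_\alpha=(\mu/t)^2v_\alpha^p,\qquad (t/r)^{n-2}\le v_\alpha\le C\big((t/r)^{n-2}+(d/t)^{2-n}\big). \tag{10}$$
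By (F1), a subsequence converges in $C^1_{\rm loc}(\overline{\Omega}_\infty\setminus\Theta)$ to a function $v$. In a boundary frame, convergence is understood after flattening the boundary, and we extend $v$ evenly across $\Pi$.

**Lemma 5.**

*(i) If $t=\mu$, then $v$ is zero or a bubble, centred on $\Pi$ in a boundary frame. If also $|z-y|=O(\mu)$, then $v\neq0$.*

*(ii) If $t\gg\mu$, then $v=K+\sum_\theta\lambda_\theta\Gamma(\cdot-\theta)$ with $0\le\lambda_\theta\le C$. The sum runs over $\Theta$, together with its mirror image in a boundary frame. We have $K\ge1$ if $t=r$, and $K=0$ if $t\ll r$. If $(y-z)/t\to\theta$, then $\lambda_\theta\ge c$. The constants do not depend on the frame.*

*Proof.* (i) We have $\int|\nabla u|^2\le\int u^{p+1}\le\Lambda$, and this rescaling preserves both integrals. So (F4) applies. By (6), $v_\alpha^p\le C(d/\mu)^{-(n+2)/2}$, which is uniformly integrable on bounded sets. Thus (9) passes to the limit and gives $v\ne0$.

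(ii) All but the lower bound on $\lambda_\theta$ follows from (10) and (F3). For that bound, integrate the equation in (10) over the part of a small ball $B_\sigma(\theta)$ lying in the rescaled domain. The right side contributes at least $c$, by (9). The term $\varepsilon t^2\int v_\alpha$ tends to zero. The flux of $-\nabla v_\alpha$ tends to $\lambda_\theta$, or to $\lambda_\theta/2$ if $\theta\in\partial\Omega_\infty$. ∎

## 5. The point $y$ can be taken on the boundary

Let $\delta=\operatorname{dist}(y,\partial\Omega)$.

**Lemma 6.** *It is impossible that $\mu\ll\delta=O(r)$.*

*Proof.* Otherwise $(\pi y,\delta)$ is a boundary frame, and its limit $v$ has a pole at $-\nu_0$ by Lemma 5(ii). Among the points with $\lambda_\theta>0$, choose $\theta$ minimizing $\theta\cdot\nu_0$. Then $\theta\in\Omega_\infty$. Write $v=\lambda_\theta\Gamma(\cdot-\theta)+h$. We have
$$\partial_{\nu_0}h(\theta)=c\sum_{\theta'\ne\theta}\lambda_{\theta'}\frac{(\theta'-\theta)\cdot\nu_0}{|\theta'-\theta|^n}>0,$$
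because no term is negative and the mirror image of $\theta$ gives a positive term.

Let $Y=\eta((\xi-\theta)/\sigma)\,\nu_0$ with $\sigma$ small. After rescaling, (4) reads
$$\int q(v_\alpha,Y)=\frac{\varepsilon\delta^2}{n}\int v_\alpha^2\operatorname{div}Y.$$
Both integrands are supported in an annulus disjoint from $\Theta$, so $\int q(v,Y)=0$.

Replace $\Gamma(\cdot-\theta)$ by a smooth function $g$, radial about $\theta$, that agrees with it outside $B_{\sigma/2}(\theta)$. This does not change $q(v,Y)$. By (2),
$$0=\int q(v,Y)=\lambda_\theta\int(-\Delta g)\,(\lambda_\theta\partial_{\nu_0}g+\partial_{\nu_0}h)=\lambda_\theta\,\partial_{\nu_0}h(\theta).$$
The last equality holds because $-\Delta g$ is radial with integral one, $\partial_{\nu_0}g$ is odd about $\theta$, and $\partial_{\nu_0}h$ is harmonic. This is a contradiction. ∎

Suppose now that $(y,r)$ is a frame. Let $G=\Omega\cap B_{Rr}(y)$, where the constant $R$ is fixed in the next lemma. We take it so large that each point of $Z$ either lies in $B_{Rr/2}(y)$ or is at distance $\gg r$ from $y$.

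On $G$ we have $d\le Rr$, hence $k\le Cmd^{2-n}$. So $u\le C\min(d^{-a},md^{2-n})$ there, by (6) and (8). Polar coordinates about the points of $Z$ give
$$\int_{G\cap\{s\le d<s'\}}\frac{u^2}{d}\le C\int_s^{s'}\min\big(1,(\mu/t)^{n-2}\big)\,dt. \tag{11}$$
They also give the upper bound in
$$c\mu^2\le\int_Gu^2\le C\mu r. \tag{12}$$
The lower bound follows from Lemma 5(i) in the frame $(y,\mu)$.

**Lemma 7.** *Suppose $(y,r)$ is a frame. Let $X=X_\alpha$ be smooth vector fields with $\|X\|_{C^2(B)}\le C$, $X(y)=0$ and $DX(y)=I$. If $y\in\partial\Omega$, assume that they are tangent to $\partial\Omega$. For a sufficiently large fixed $R$ there is $c_0>0$ such that*
$$(c_0+o(1))\,mk+\int_Gq(u,X)=(1+o(1))\,\varepsilon\int_Gu^2. \tag{13}$$

*Proof.* Apply (4) to $\tilde X=\eta(\frac{x-y}{Rr})X$. On $G$ we have $\operatorname{div}\tilde X=n+o(1)$. The part of the right side of (4) outside $G$ is $O(\varepsilon k^2r^n)=o(mk)$.

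In the frame $(y,r)$ we have $u=kv_\alpha$, and $r^{-1}\tilde X(y+r\xi)\to Y(\xi):=\eta(\xi/R)\xi$ in $C^2$. Since $k^2r^{n-2}=mk$,
$$\frac1{mk}\int_{\Omega\setminus G}q(u,\tilde X)\longrightarrow c_0:=\int_{\Omega_\infty\cap\{R<|\xi|<2R\}}q(v,Y).$$
By Lemma 5(ii), at infinity $v=K+O(|\xi|^{2-n})$ and $\nabla v=\lambda\nabla\Gamma+O(|\xi|^{-n})$, where $K\ge1$ and $\lambda=\sum\lambda_\theta>0$. Also $|S_Y|+R|\nabla\operatorname{div}Y|$ is bounded independently of $R$. Therefore
$$\int_{R<|\xi|<2R}q(v,Y)=\frac an K\lambda\int_{\mathbb R^n}\nabla\Gamma\cdot\nabla\operatorname{div}Y+O(R^{-1})=aK\lambda+O(R^{-1}).$$
The number $c_0$ equals this integral or, in a boundary frame, half of it. So $c_0>0$ for large $R$. ∎

**Lemma 8.** *If $n=3$ or $n\ge7$, it is impossible that $\delta\gg r$.*

*Proof.* Otherwise Lemma 7 applies with $X=x-y$. For this field $q(u,X)=0$, so (12) and (13) give
$$c\,\varepsilon\mu^2\le mk\le C\varepsilon\mu r.$$
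If $n=3$, then $mk=\mu/r$, which contradicts the upper bound. If $n\ge7$, then $a>2$, and (5) gives $mk=\mu^ak\le(\varepsilon\mu^2)^{a/2}\ll\varepsilon\mu^2$. This contradicts the lower bound. ∎

This is the only step that excludes $n=4,5,6$.

By Lemmas 6 and 8, $\delta=O(\mu)$. In particular $x_0\in\partial\Omega$. Replacing $y$ by $\pi y\in Z$ preserves (9), with a larger $C$. **From now on, $y\in\partial\Omega$.**

## 6. The mean curvature at $x_0$

### 6.1. The vector field

**Lemma 9.** *There are smooth fields $X$ on $\overline B$, tangent to $\partial\Omega$, such that*
$$\|X\|_{C^2(B)}\le C,\qquad X(y)=0,\qquad DX(y)=I,\qquad S_X=0\ \text{ on }Z.$$

*Proof.* For $z\in Z\cap\Omega$ and any matrix $A$, let $Y_{z,A}(x)=A(x-z)$. For $z\in Z\cap\partial\Omega$ and a matrix $A$ that maps $T_z\partial\Omega$ into itself, let
$$Y_{z,A}(x)=A(x-z)-\big(A(\pi x-z)\cdot\nu(\pi x)\big)\,\nu(\pi x).$$
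This second field is tangent to $\partial\Omega$. In both cases $Y_{z,A}(z)=0$, $DY_{z,A}(z)=A$ and $\|Y_{z,A}\|_{C^2}\le C|A|$.

Start with $X=Y_{y,I}$, so that $S_X(y)=0$. Treat the other points of $Z$ one at a time, boundary points first. Let $z$ be the next point, and let $t$ be its distance from the points already treated, including $y$. Since $S_X$ vanishes at those points, $|S_X(z)|\le Ct$.

Choose $A$ with symmetric part $S_X(z)$ and $|A|\le Ct$. If $z\in\partial\Omega$, take $A$ upper triangular in an orthonormal basis ending with $\nu(z)$, so that it preserves $T_z\partial\Omega$. Replace $X$ by
$$X-\eta\big(4(x-z)/t\big)\,Y_{z,A}.$$
The new field has $S_X(z)=0$, and the correction has $C^2$ norm at most $C|A|/t\le C$.

The correction is supported in $B_{t/2}(z)$, so it vanishes near the points already treated. If $z\in\Omega$, then $\pi z$ is one of those points, so the support misses $\partial\Omega$. Tangency is thus preserved in both cases. The number of steps is bounded, which proves the lemma. ∎

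Fix this field $X$. Then $|S_X|\le Cd$, so (6) gives
$$|q(u,X)|\le Cu^2/d. \tag{14}$$
By (11), the region $\{d<s\mu\}$ contributes at most $Cs\mu$ to $\int_Gq(u,X)$. This is why smaller bubbles need no analysis. Moreover, (12) and (13) give
$$(c_0+o(1))\,mk+\int_Gq(u,X)=o(\mu). \tag{15}$$

### 6.2. The contribution of one scale

Let $\mu\le t\ll r$. After extraction, divide $Z\cap B_{Rr/2}(y)$ into classes by the relation $|z-z'|=O(t)$. Choose a representative $z$ in each class, on $\partial\Omega$ if possible. Then $(z,t)$ is a frame, because $\operatorname{dist}(z,\partial\Omega)=O(t)$ puts $\pi z$ in the class of $z$. The class of $y$ gives a boundary frame.

In each of these frames set
$$W_\alpha(\xi)=t^{-2}\big(X(z+t\xi)-X(z)-t\,DX(z)\xi\big).$$
A subsequence converges in $C^1_{\rm loc}$, with weak-$*$ convergence of second derivatives, to a $C^{1,1}$ field $W$. It satisfies
$$W(0)=0,\qquad DW(0)=0,\qquad|D^2W|\le C, \tag{16}$$
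with $C$ independent of the frame. We claim that in a boundary frame
$$W(\xi)\cdot\nu_0=-\tfrac12\mathrm{II}_{x_0}(\xi,\xi)\qquad\text{for }\xi\in\Pi. \tag{17}$$

To see this, consider $f_\alpha(x)=(X(z)+DX(z)(x-z))\cdot\nu(x)$ on $\partial\Omega$. For $x=z+t\xi\in\partial\Omega\cap B$, tangency of $X$ gives
$$f_\alpha(x)=-t^2\,W_\alpha(\xi)\cdot\nu(x)=O(|x-z|^2).$$
So $f_\alpha$ and its differential vanish at $z$. Since $|z-y|\to0$, we have $X(z)\to0$ and $DX(z)\to I$. Hence $f_\alpha$ converges smoothly to $(x-x_0)\cdot\nu(x)$, whose Hessian on $\partial\Omega$ at $x_0$ is $\mathrm{II}_{x_0}$. Taylor's formula now gives (17).

Because $S_X(z)=0$, we have $S_X(z+t\xi)=tS_{W_\alpha}(\xi)$. Also $(\nabla\operatorname{div}X)(z+t\xi)=\nabla\operatorname{div}W_\alpha(\xi)$. Changing variables, we obtain for fixed $0<s<s'<\infty$
$$\frac{t^{n-3}}{\mu^{n-2}}\int_{G\cap\{st\le d<s't\}}q(u,X)\longrightarrow\sum_{\text{classes}}\ \int_{\Omega_\infty\cap\{s<\operatorname{dist}(\xi,\Theta)<s'\}}q(v,W). \tag{18}$$

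### 6.3. Proof of Theorem 1 for $n\ge7$

Take $t=\mu$ in (18). By (11) and (14), the rest of $G$ contributes at most $C(s+1/s')$ to $\mu^{-1}\int_Gq(u,X)$. Letting $s\to0$ and $s'\to\infty$, we get
$$\frac1\mu\int_Gq(u,X)\longrightarrow\sum_{\text{classes}}\int_{\Omega_\infty}q(v,W).$$
Since $mk=\mu^ak\ll\mu$, (15) shows that this sum is zero.

By Lemma 5(i), each $v$ is zero or a bubble. Integrate (3), with $\varepsilon=0$, over $\Omega_\infty$. By (16), the field $v_W\nabla v-e(v)W$ is $O(|\xi|^{4-2n})$, so there is no flux at infinity. Classes with $\Omega_\infty=\mathbb R^n$ therefore contribute zero. In a boundary frame, (17) gives
$$\int_{\Omega_\infty}q(v,W)=\frac12\int_\Pi e(v)\,\mathrm{II}_{x_0}(\xi,\xi).$$
For a bubble with centre $b\in\Pi$ and scale $\beta$, direct computation gives
$$e(v)=c\,\beta^{n-2}\,\frac{|\xi-b|^2-\beta^2}{(\beta^2+|\xi-b|^2)^n}.$$
We have $\int_\Pi e(v)=0$, since $\int_0^\infty(s^2-1)s^{n-2}(1+s^2)^{-n}\,ds$ changes sign under $s\mapsto1/s$. Using this and radial symmetry about $b$, we find
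$$\int_\Pi e(v)\,\mathrm{II}_{x_0}(\xi,\xi)=\frac{H(x_0)}{n-1}\int_\Pi e(v)\,\big(|\xi-b|^2-\beta^2\big).$$
The last integral is positive. So every class contributes a nonnegative multiple of $H(x_0)$, and the class of $y$, for which $v\ne0$, contributes a positive multiple. Hence $H(x_0)=0$. ∎

### 6.4. Proof of Theorem 1 for $n=3$

Suppose that $H(x_0)>0$. Now $mk=\mu/r\gg\mu$, so to contradict (15) it suffices to show that
$$\int_Gq(u,X)\ge-C\mu. \tag{19}$$
For a constant $L>1$ to be chosen, put
$$J(t)=\int_{G\cap\{t\le d<Lt\}}q(u,X).$$
Call $t$ *$M$-generic* if $M\mu\le t\le r/M$ and no distance between two points of $Z$ lies in $[t/M,Mt]$.

Consider, along any subsequence, scales $t$ that are $M_\alpha$-generic with $M_\alpha\to\infty$. In each frame of §6.2 we then have $\Theta=\{0\}$. By Lemma 5(ii), $v=\lambda\Gamma$ with $0\le\lambda\le C$, and $\lambda\ge c$ for the class of $y$.

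Integrate (2), with $w=\Gamma=1/(4\pi|\xi|)$ and the field $W$, over $\Omega_\infty\cap\{1<|\xi|<L\}$. By (16), the field under the divergence is $O(|\xi|^{-2})$. So the two spheres contribute $O(1)$, uniformly in $L$. In a boundary frame the flat part contributes, by (17),
$$\frac14\int_{\Pi\cap\{1<|\xi|<L\}}|\nabla\Gamma|^2\,\mathrm{II}_{x_0}(\xi,\xi)=\frac{H(x_0)}{64\pi}\log L.$$
Thus (18) gives, after extraction,
$$\lim\mu^{-1}J(t)\ge cH(x_0)\log L-C,$$
where $c$ and $C$ depend neither on $L$ nor on the scales $t$. Fix $L$ so that the right side is positive.

It follows that there is a fixed $M$ such that, for all large $\alpha$, $J(t)>0$ for every $M$-generic $t$. Otherwise we could choose scales as above with $J(t)\le0$.

Finally, write
$$\int_Gq(u,X)=\sum_{j\in\mathbb Z}J(L^j\mu).$$
By (11) and (14), the terms with $j<0$ add up to $O(\mu)$, and every other term is $O(\mu)$. The terms with $L^j\mu>Rr$ vanish. Since $Z$ has boundedly many points, all but boundedly many of the scales $L^j\mu\in[\mu,Rr]$ are $M$-generic, and these give positive terms. This proves (19), and so $H(x_0)\le0$. ∎

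## 7. Proof of Theorem 2

Suppose there are nonconstant solutions of (1) with $\varepsilon\to0$. By Theorem 1 their singular set is empty, so they are uniformly bounded. Then (F1), (F2) and (5) give $\max u\le C\int_\Omega u\le Ck\to0$.

Let $\bar u$ be the mean of $u$. Testing the equation with $u-\bar u$ and using the Poincaré inequality, we get
$$\int_\Omega|\nabla u|^2\le\int_\Omega(u^p-\bar u^p)(u-\bar u)\le p(\max u)^{p-1}\int_\Omega(u-\bar u)^2\le o(1)\int_\Omega|\nabla u|^2.$$
So $u$ is constant for large $\alpha$, a contradiction. The only positive constant solution is $\varepsilon^{(n-2)/4}$. ∎

## References

[AY] Adimurthi, S. L. Yadava, Arch. Rational Mech. Anal. 115 (1991), 275–296, and 139 (1997), 239–253.

[BK] H. Brezis, T. Kato, *Remarks on the Schrödinger operator with singular complex potentials*, J. Math. Pures Appl. 58 (1979).

[CGS] L. Caffarelli, B. Gidas, J. Spruck, *Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth*, Comm. Pure Appl. Math. 42 (1989).

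[CP] L. Carletti, B. Premoselli, *A priori bounds for energy-bounded solutions of critical polyharmonic equations*, arXiv:2605.29690.

[DRW] O. Druet, F. Robert, J. Wei, *The Lin–Ni's problem for mean convex domains*, Mem. Amer. Math. Soc. 218 (2012), no. 1027; arXiv:1103.3811.

[DS] G. Devillanova, S. Solimini, *Concentration estimates and multiple solutions to elliptic problems at critical growth*, Adv. Differential Equations 7 (2002).

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[LN] C.-S. Lin, W.-M. Ni, *On the diffusion coefficient of a semilinear Neumann problem*, Lecture Notes in Math. 1340, Springer, 1988.

[P] B. Premoselli, *A priori estimates for finite-energy sign-changing blowing-up solutions of critical elliptic equations*, arXiv:2111.02470.

[RW] O. Rey, J. Wei, *Arbitrary number of positive solutions for an elliptic problem with critical nonlinearity*, J. Eur. Math. Soc. 7 (2005).

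[S] R. Schoen, *The existence of weak solutions with prescribed singular behavior for a conformally invariant scalar equation*, Comm. Pure Appl. Math. 41 (1988).

[St] G. Stampacchia, *Le problème de Dirichlet pour les équations elliptiques du second ordre à coefficients discontinus*, Ann. Inst. Fourier 15 (1965).

[WWY] L. Wang, J. Wei, S. Yan, *A Neumann problem with critical exponent in nonconvex domains and Lin–Ni's conjecture*, Trans. Amer. Math. Soc. 362 (2010); *On Lin–Ni's conjecture in convex domains*, Proc. London Math. Soc. 102 (2011).

[WX] J. Wei, X. Xu, *Uniqueness and a priori estimates for some nonlinear elliptic Neumann equations in $\mathbb R^3$*, Pacific J. Math. 221 (2005).

[WXY] J. Wei, B. Xu, W. Yang, *On Lin–Ni's conjecture in dimensions four and six*, arXiv:1510.04355.

[Z] M. Zhu, *Uniqueness results through a priori estimates, I. A three dimensional Neumann problem*, J. Differential Equations 154 (1999).
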